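\documentclass[reqno]{amsart}
\usepackage{enumitem}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\boldsymbol{u}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{An elementary proof of laminar rigidity for the Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nualart, Park and Pe\~nafiel-Tom\'as recently proved that a steady laminar solution of the inviscid Boussinesq equations in the periodic channel is a stratified shear flow if its density is nondecreasing across the streamlines. Their proof rests on continuous Steiner symmetrization and Brock's local symmetry theorem. We give a proof that uses only the implicit function theorem and one integration by parts. It covers overhanging streamlines and arbitrary sets of stagnant leaves, and it needs the laminar representation to be only $C^1$ rather than $C^2$.
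\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $M\coloneqq\T\times(-1,1)$. A steady inviscid Boussinesq flow in this channel consists of a velocity $\bu=(u,v)$, a density $\rho$ and a pressure $p$ with
\begin{equation}\label{eq:B}
\begin{cases}
\bu\cdot\nabla\bu+\nabla p=-\rho e_2,\\
\bu\cdot\nabla\rho=0,\\
\nabla\cdot\bu=0,
\end{cases}
\quad\text{in }M,\qquad v=0\quad\text{on }\partial M.
\end{equation}
Here $e_2=(0,1)$, and we write $\nabla^\perp=(-\partial_y,\partial_x)$. The simplest solutions are the shear equilibria $\bu=(u(y),0)$, $\rho=\rho(y)$.

The first main result of Nualart, Park and Pe\~nafiel-Tom\'as \cite[Theorem 1]{NPP} says that these are the only laminar solutions in which heavier fluid lies above lighter fluid. When $\bu$ has no zeros, this follows from the sliding method \cite{CDG}, \cite[Theorem A.1]{NPP}. In general, a moving layer of fluid may be bounded by stagnant curves of unknown shape, and the nonlinearity in the elliptic equation for the stream function need not be Lipschitz there. The proof in \cite{NPP} handles this with the theory of continuous rearrangements.

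\begin{question}
\textit{Can laminar rigidity, with stagnation allowed, be read directly from the momentum equation?}
\end{question}

We show that it can. The other results of \cite{NPP} are not treated here.

\subsection{Main result}
The terminology is that of \cite[Definition 1.1 and Section 3]{NPP}.

\begin{definition}\label{def:laminar}
A \emph{$C^k$ laminar representation} of $\bu$ is a pair $(\overline\psi,X)$ such that
\[
\bu=\nabla^\perp\bigl(\overline\psi\circ X^{-1}\bigr),
\]
where $\overline\psi\in C^k([-1,1])$ is regarded as a function of the vertical variable, and $X$ is an orientation-preserving $C^k$ diffeomorphism of $\overline M$ that maps each wall $\T\times\{\pm1\}$ onto itself. Its \emph{leaves} are the simple closed curves $\Gamma_\eta\coloneqq X(\T\times\{\eta\})$, $\eta\in[-1,1]$. A leaf is \emph{stagnant} if $\bu\equiv0$ on it. The density is \emph{nondecreasing across the leaves} if it takes a single value on each non-stagnant leaf $\Gamma_\eta$ and this value is a nondecreasing function of $\eta$.
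\end{definition}

\begin{introtheorem}[\textbf{=Theorem~\ref{thm:main}}]\label{thm:intro}
Suppose that $(\bu,\rho)\in C^1(\overline M)$ solves \eqref{eq:B} and that
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\bu$ has a $C^1$ laminar representation;
\item\label{A2} the density is nondecreasing across its leaves.
\end{enumerate}
Then $v=0$, and $u$ and $\rho$ depend only on $y$.
\end{introtheorem}

\begin{remark}
With $C^2$ in place of $C^1$ in \ref{A1}, this is \cite[Theorem 1]{NPP}. Leaves need not be graphs over $\T$, and the stagnant ones may accumulate or fill open regions. The width of the channel plays no role. The conclusion fails without \ref{A2}, by \cite[Example 1.2]{NPP}.
\end{remark}

The idea of the proof is to compare crests with troughs. In a maximal layer of moving fluid, let $d$ be the largest difference in height between two points of the same leaf, and let $a$ be the horizontal offset of a pair that realizes it. Let $h^+(x,\eta)$ be the height of the top point of $\Gamma_\eta$ over $x+a$, and $h^-(x,\eta)$ that of the bottom point over $x$. These functions may jump when leaves overhang. However, where $w=h^+-h^-$ is close to its maximum $d$, the two points are close to a crest and a trough. There $h^+$ and $h^-$ are $C^1$ and solve the same equation in divergence form.

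If $d>0$, we test the difference of the two equations with $(w-t)_+^2$, for $t$ slightly below $d$. Writing $\bu^\pm$ for the velocities at the two points and $\overline\rho(\eta)$ for the density on $\Gamma_\eta$, we obtain
\begin{equation}\label{eq:identity}
\int_{\{w>t\}}\Bigl[(w-t)\bigl(\partial_\eta h^++\partial_\eta h^-\bigr)\,|\bu^+-\bu^-|^2+\overline\rho'\,w\,(w-t)^2\Bigr]\,\dd x\,\dd\eta=0 .
\end{equation}
Both terms are nonnegative, and a contradiction follows quickly. Stagnation causes no difficulty: the boundary term is a difference of kinetic energies, so it vanishes on a stagnant leaf of any shape.

\subsection{Related works}
The only earlier proof of the full statement that we know is in \cite[Section 3]{NPP}. It replaces the solution by a monotone weak solution, doubles the domain by shifted reflections, and computes the variation of the energy under continuous Steiner symmetrization. It then applies Brock's theorem \cite[Theorem 6.2]{Brock} and deduces flatness from local symmetry. The present argument needs none of these steps, and it invokes no result from elliptic theory.

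For constant density, Kalisch \cite{Kalisch} proved rigidity when $u$ does not vanish, and Hamel and Nadirashvili \cite{HN} when $\inf|\bu|>0$. Drivas and Nualart \cite{DN} treated laminar flows by sliding and symmetrization. Gui, Xie and Xu \cite{GXX} used the flow angle to show that it suffices to exclude contractible closed streamlines. These last two works allow streamline patterns that Definition~\ref{def:laminar} does not, but they do not include buoyancy.

Our ingredients have the following sources. Taking the height of a streamline as the unknown is due to Dubreil-Jacotin \cite{DJ}; see \cite{Walsh} for stratified fluids. Kozlov and Kuznetsov \cite{KK} apply this transform locally, near a point of contact, to obtain a strong comparison principle for rough nonlinearities and bounds for overhanging waves. Their principle uses the weak Harnack inequality and requires nonvanishing gradients. Comparing a solution with an extremal translate of itself is the idea of the sliding method \cite{BN}, and testing with a truncated difference is the standard route to weak comparison principles \cite[Chapter 10]{GT}.

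The closest precedents for \eqref{eq:identity} come from testing the height equation with $h$ minus its horizontal mean. This is done in \cite[Theorem 6.4]{NPP} for a local rigidity result with $u>0$, and by Cao, Fan and Zhan \cite{CFZ} for Euler flows with $u\ge0$. Both sign conditions exclude overhangs. Our contribution is the use of the two envelopes $h^\pm$, truncated near the maximum of their difference, which handles overhangs and stagnant leaves together.

\subsection*{Organization of the paper}
Section~\ref{sec:height} derives the height equation and an algebraic identity for two of its solutions. Section~\ref{sec:rigidity} proves Theorem~\ref{thm:intro}. Neither section relies on the works cited above.

\section{Reformulation of laminar solutions in terms of leaf heights}\label{sec:height}
Let $(\bu,\rho)\in C^1(\overline M)$ solve \eqref{eq:B} and satisfy \ref{A1}. Denote by $Y$ the second component of $X^{-1}$, and put $m\coloneqq-\overline\psi'$. Then $Y\in C^1(\overline M)$ and
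\begin{equation}\label{eq:Y}
\Gamma_\eta=\{Y=\eta\},\qquad \nabla Y\ne0,\qquad Y(x,\pm1)=\pm1,\qquad \bu=m(Y)\,(\partial_yY,-\partial_xY).
\end{equation}
Thus $\Gamma_\eta$ is stagnant if $m(\eta)=0$, and otherwise $\bu$ is a nowhere vanishing tangent field on it.

We call a connected component $(\alpha,\beta)$ of the open set $\{\eta\in(-1,1):m(\eta)\ne0\}$ a \emph{moving layer}. Fix one, and set
\[
S\coloneqq\T\times[\alpha,\beta].
\]
By maximality, each of $\Gamma_\alpha$ and $\Gamma_\beta$ is stagnant or is a wall.

The momentum equation gives $p\in C^1(\overline M)$. Define the kinetic energy and the Bernoulli function by
\[
K\coloneqq\tfrac12|\bu|^2,\qquad B\coloneqq p+K+y\rho .
\]
By \eqref{eq:B} we have $\bu\cdot\nabla\rho=\bu\cdot\nabla B=0$. Hence $\rho$ and $B$ are constant on $\Gamma_\eta$ for $\eta\in(\alpha,\beta)$, and by continuity for $\eta\in[\alpha,\beta]$. Their values $\overline\rho(\eta)=\rho(X(0,\eta))$ and $\overline B(\eta)=B(X(0,\eta))$ are $C^1$ functions of $\eta$.

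A \emph{height function} on a relatively open set $N\subset S$ is a function $h\in C^1(N)$ such that, for some constant shift $a$,
\[
P(x,\eta)\coloneqq\bigl(x+a,h(x,\eta)\bigr)\in\Gamma_\eta\qquad\text{for all }(x,\eta)\in N.
\]
For a function $g$ on $\overline M$ we write $\widehat g\coloneqq g\circ P$.

\begin{lemma}\label{lem:height}
Every height function satisfies
\begin{gather}
\partial_\eta h\;\widehat{\bu}=m\,(1,\partial_xh),\label{eq:vel}\\
\partial_\eta\widehat K-m\,\partial_x\widehat v+\overline\rho'\,h=\overline B'.\label{eq:height}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $Y(P(x,\eta))=\eta$ gives $\partial_\eta h\,\nabla Y(P)=(-\partial_xh,1)$, which yields \eqref{eq:vel} by \eqref{eq:Y}. For $g\in C^1(\overline M)$, the chain rule and \eqref{eq:vel} give
\[
\partial_\eta\widehat g=\partial_\eta h\;(\partial_yg)(P),\qquad m\,\partial_x\widehat g=\partial_\eta h\;(\bu\cdot\nabla g)(P).
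\]
In terms of $B$, the vertical momentum equation $\bu\cdot\nabla v+\partial_yp+\rho=0$ reads
\[
\partial_yK-\bu\cdot\nabla v+y\,\partial_y\rho=\partial_yB .
\]
Evaluating at $P$ and multiplying by $\partial_\eta h$ gives \eqref{eq:height}.
\end{proof}

\begin{lemma}\label{lem:two}
Let $h^\pm$ be height functions on $N$, possibly with different shifts, and let $w\coloneqq h^+-h^-$. Denote by $\bu^\pm=(u^\pm,v^\pm)$ and $K^\pm$ the values of $\bu$ and $K$ at the corresponding points $P^\pm$. Then
\begin{gather}
\partial_\eta(K^+-K^-)-m\,\partial_x(v^+-v^-)+\overline\rho'\,w=0,\label{eq:diff}\\
m\,(v^+-v^-)\,\partial_xw-(K^+-K^-)\,\partial_\eta w=\tfrac12\bigl(\partial_\eta h^++\partial_\eta h^-\bigr)\,|\bu^+-\bu^-|^2.\label{eq:square}
\end{gather}
Moreover, $\nabla w=0$ at every point where $\bu^+=\bu^-$ and $m\ne0$.
\end{lemma}

\begin{proof}
Subtracting the two copies of \eqref{eq:height} gives \eqref{eq:diff}. Subtracting the two copies of \eqref{eq:vel} gives
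\begin{equation}\label{eq:vector}
\tfrac12\bigl(\partial_\eta h^++\partial_\eta h^-\bigr)(\bu^+-\bu^-)+\tfrac12\,\partial_\eta w\,(\bu^++\bu^-)=(0,m\,\partial_xw),
\end{equation}
and the scalar product with $\bu^+-\bu^-$ is \eqref{eq:square}. If $m\neq0$, then $u^+\ne0$ by \eqref{eq:vel}. If also $\bu^+=\bu^-$, the first component of \eqref{eq:vector} gives $\partial_\eta w=0$, and then the second gives $\partial_xw=0$.
\end{proof}

\section{Rigidity of laminar steady states}\label{sec:rigidity}

\begin{theorem}\label{thm:main}
If $(\bu,\rho)\in C^1(\overline M)$ solves \eqref{eq:B} and satisfies \ref{A1} and \ref{A2}, then $v=0$ and $\partial_xu=\partial_x\rho=0$.
\end{theorem}

\subsection{Reduction to a moving layer and the proof of Theorem~\ref{thm:main}}
The theorem follows from the next statement, which is proved in Subsection~\ref{sub:proof}.

\begin{proposition}\label{prop:flat}
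Under the hypotheses of Theorem~\ref{thm:main}, let $(\alpha,\beta)$ be a moving layer. Then $\Gamma_\eta$ is a horizontal circle for every $\eta\in[\alpha,\beta]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:flat}, every leaf is stagnant or horizontal. Since $\bu$ is tangent to the leaves, $v=0$, and incompressibility gives $\partial_xu=0$. The momentum equation becomes $\nabla p=-\rho e_2$. Hence $p=p(y)$ and $\rho=-p'(y)$.
\end{proof}

\subsection{Upper and lower envelopes of the leaves}
By compactness, the maximum
\[
d\coloneqq\max\bigl\{y'-y:\ (x,y),(x',y')\in\Gamma_\eta,\ \eta\in[\alpha,\beta]\bigr\}
\]
is attained. We must show that $d=0$. Fix a maximizing pair and put $a\coloneqq x'-x$. Since $Y(\cdot,\pm1)=\pm1$, each leaf meets each vertical line. We can therefore define on $S$
\[
h^+(x,\eta)\coloneqq\max\{y:(x+a,y)\in\Gamma_\eta\},\qquad
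h^-(x,\eta)\coloneqq\min\{y:(x,y)\in\Gamma_\eta\},\qquad w\coloneqq h^+-h^-,
\]
together with the points $P^+\coloneqq(x+a,h^+)$ and $P^-\coloneqq(x,h^-)$ of $\Gamma_\eta$.

As $Y$ is continuous on the compact set $\overline M$, the functions $h^+$ and $-h^-$ are upper semicontinuous, and so is $w$. The choice of $d$ and $a$ gives $\max_Sw=d$, and
\begin{equation}\label{eq:crest}
w(x,\eta)=d\quad\Longrightarrow\quad P^+(x,\eta)\text{ is a highest point and }P^-(x,\eta)\text{ a lowest point of }\Gamma_\eta .
\end{equation}

\begin{lemma}\label{lem:regular}
If $d>0$, there are $t\in(0,d)$ and a relatively open set $N\subset S$ containing $\{w\ge t\}$ such that $h^\pm\in C^1(N)$ and $\partial_\eta h^\pm>0$ on $N$.
\end{lemma}

\begin{proof}
Let $w(x_0,\eta_0)=d$ and put $y_0\coloneqq h^+(x_0,\eta_0)$. The leaf $\Gamma_{\eta_0}$ is not horizontal, so $|\eta_0|<1$ and $\Gamma_{\eta_0}\subset M$. By \eqref{eq:crest} its tangent at $(x_0+a,y_0)$ is horizontal, so $\partial_yY\neq0$ there. Above this point, $Y(x_0+a,\cdot)-\eta_0$ has no zero and is positive at $y=1$. Hence $\partial_yY(x_0+a,y_0)>0$.

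By the implicit function theorem there is $\ep>0$ such that, for $(x,\eta)$ near $(x_0,\eta_0)$, the equation $Y(x+a,y)=\eta$ has exactly one solution $y=g(x,\eta)$ in $(y_0-\ep,y_0+\ep)$. Moreover, $g$ is $C^1$ and $\partial_\eta g>0$. Near $(x_0,\eta_0)$ we have $h^+\ge g$ by definition, and $h^+<y_0+\ep$ by upper semicontinuity. Thus $h^+=g$ there. The same argument applies to $h^-$, because $Y<\eta_0$ on the vertical segment below $P^-(x_0,\eta_0)$.

Hence $h^\pm$ have the stated properties on a relatively open set $N\supset\{w=d\}$. The set $S\setminus N$ is compact. Unless it is empty, $w$ attains a maximum on it, and this maximum is less than $d$. Any $t\in(0,d)$ close enough to $d$ will therefore do.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:flat}}\label{sub:proof}
\begin{proof}
Suppose that $d>0$, and take $t$ and $N$ from Lemma~\ref{lem:regular}. Then $h^\pm$ are height functions on $N$. The function
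\[
\zeta\coloneqq(w-t)_+^2
\]
is $C^1$ on $N$ and vanishes outside the compact set $\{w\ge t\}\subset N$, so $\zeta\in C^1(S)$.

Multiply \eqref{eq:diff} by $\zeta$ and integrate by parts over $S$, extending all products by zero outside $N$. Since $m$ depends only on $\eta$, we get
\[
\int_S\Bigl[m\,(v^+-v^-)\,\partial_x\zeta-(K^+-K^-)\,\partial_\eta\zeta+\overline\rho'\,w\,\zeta\Bigr]\,\dd x\,\dd\eta
=-\int_\T(K^+-K^-)\,\zeta\,\dd x\,\bigg|_{\eta=\alpha}^{\eta=\beta}.
\]
The right-hand side vanishes. Indeed, on a stagnant leaf $K^+=K^-=0$, while on a wall $w=0$ and so $\zeta=0$. Inserting $\nabla\zeta=2(w-t)_+\nabla w$ and using \eqref{eq:square}, we arrive at \eqref{eq:identity}:
\[
\int_{\{w>t\}}\Bigl[(w-t)\bigl(\partial_\eta h^++\partial_\eta h^-\bigr)\,|\bu^+-\bu^-|^2+\overline\rho'\,w\,(w-t)^2\Bigr]\,\dd x\,\dd\eta=0 .
\]
On the relatively open set $\{w>t\}=\{\zeta>0\}$ we have $w>0$ and $\partial_\eta h^\pm>0$, and \ref{A2} gives $\overline\rho'\ge0$. Both terms are thus continuous and nonnegative, and it follows that $\bu^+=\bu^-$ on $\{w>t\}$.

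Since $m\neq0$ on $(\alpha,\beta)$, the last assertion of Lemma~\ref{lem:two} shows that $\nabla\zeta=0$ throughout $\T\times(\alpha,\beta)$. So $\zeta$ is constant on $S$, equal to its maximum $(d-t)^2$, and $w\equiv d$.

Now fix $\eta\in[\alpha,\beta]$. By \eqref{eq:crest}, $P^-(x,\eta)$ is a lowest point of $\Gamma_\eta$ for every $x\in\T$, so $\Gamma_\eta$ contains a horizontal circle. A simple closed curve cannot properly contain another one, so $\Gamma_\eta$ is that circle. Then $w(\cdot,\eta)=0$, which contradicts $w\equiv d>0$. Hence $d=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.}, 22:1--37, 1991.

\bibitem{Brock} F.~Brock. Continuous rearrangement and symmetry of solutions of elliptic problems. \emph{Proc. Indian Acad. Sci. Math. Sci.}, 110:157--204, 2000.

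\bibitem{CFZ} D.~Cao, B.~Fan, and W.~Zhan. Rigidity of steady ideal flows with shear boundary conditions. arXiv:2612.03759, 2026.

\bibitem{CDG} P.~Constantin, T.~D. Drivas, and D.~Ginsberg. Flexibility and rigidity in steady fluid motion. \emph{Comm. Math. Phys.}, 385:521--563, 2021.

\bibitem{DN} T.~D. Drivas and M.~Nualart. A geometric characterization of steady laminar flow. arXiv:2410.18946, 2024.

\bibitem{DJ} M.-L. Dubreil-Jacotin. Sur la d\'etermination rigoureuse des ondes permanentes p\'eriodiques d'ampleur finie. \emph{J. Math. Pures Appl.}, 13:217--291, 1934.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{GXX} C.~Gui, C.~Xie, and H.~Xu. A selection principle for 2D steady Euler flows via the vanishing viscosity limit. arXiv:2601.08647, 2026.

\bibitem{HN} F.~Hamel and N.~Nadirashvili. Shear flows of an ideal fluid and elliptic equations in unbounded domains. \emph{Comm. Pure Appl. Math.}, 70:590--608, 2017.

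\bibitem{Kalisch} H.~Kalisch. Nonexistence of coherent structures in two-dimensional inviscid channel flow. \emph{Math. Model. Nat. Phenom.}, 7, 2012.

\bibitem{KK} V.~Kozlov and N.~Kuznetsov. A comparison theorem for super- and subsolutions of $\nabla^2u+f(u)=0$ and its application to water waves with vorticity. arXiv:1710.03225, 2017.

\bibitem{NPP} M.~Nualart, J.~Park, and J.~Pe\~nafiel-Tom\'as. Stationary structures of the Boussinesq equations. arXiv:2610.40334, 2026.

\bibitem{Walsh} S.~Walsh. Stratified steady periodic water waves. \emph{SIAM J. Math. Anal.}, 41:1054--1105, 2009.

\end{thebibliography}
\end{document}
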